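# Normalized solutions of mass-supercritical Schrödinger equations without monotonicity or Ambrosetti–Rabinowitz conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta u+\lambda u=f(u)$ in $\mathbb R^N$, $N\ge3$, with prescribed mass. The nonlinearity is continuous, mass-subcritical at zero and mass-supercritical at infinity. We obtain two positive solutions for every mass below the supremum of the masses of the action ground states. Sobolev-critical growth is allowed. For $N=3,4$ we assume only growth conditions at zero and at infinity. For $N\ge5$ we also exclude solutions with $\lambda=0$. The same method gives a solution of every mass in the purely supercritical case. The main tool is a deformation that confines mountain-pass paths to a bounded set.

## 1. Introduction

Let $N\ge3$, $2^*=\frac{2N}{N-2}$, $2_\#=2+\frac4N$ and $F(t)=\int_0^tf$. For $u\in H^1=H^1(\mathbb R^N;\mathbb R)$ put
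$$D(u)=\int|\nabla u|^2,\qquad M(u)=\int u^2,\qquad J(u)=\tfrac12D(u)-\int F(u),\qquad s\star u=s^{N/2}u(s\,\cdot).$$
Let $S$ be the Sobolev constant. We consider
$$-\Delta u+\lambda u=f(u),\qquad M(u)=m,\qquad (u,\lambda)\in H^1\times\mathbb R. \tag{$P_m$}$$
We use the following conditions.

- **(F0)** $f$ is continuous and $|f(t)|\le C(|t|+|t|^{2^*-1})$.
- **(F1)** $F(t)/t^2\to0$ as $t\to0$.
- **(F2)** $F(t)/|t|^{2_\#}\to+\infty$ as $t\to0$.
- **(F3)** $F(t)/|t|^{2^*}\to0$ as $|t|\to\infty$.
- **(F4)** $f(t)t\le2^*F(t)$ for all $t$.
- **(F∞)** $F(t)/|t|^{2_\#}\to+\infty$ as $|t|\to\infty$.

### Known results

Bieganowski, d'Avenia and Schino [BDS] proved two existence theorems. First, under (F0)–(F2) there is a local minimizer of negative energy if
$$m<m_0:=\frac2{N-2}\Big(\frac S{2^*C_0}\Big)^{N/2},\qquad C_0=\sup_{t\ne0}\frac{F(t)}{t^2+|t|^{2^*}}.$$
Their open problem (OP1) asks whether all these minimizers are radial and monotone.

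Second, for *sufficiently small* $m$ there is a solution of positive energy, under (F1)–(F4) and the following structure conditions.

- **(H)** $f(t)t-2F(t)=H_1+H_2$, where the $H_j\in C^1$ satisfy growth bounds, $2H_1\le tH_1'\le p_1H_1$ and $p_2H_2\le tH_2'\le2^*H_2$, with $2<p_1<2_\#<p_2<2^*$.
- **(J1)** For $0<M(u)\le m$, the map $s\mapsto J(s\star u)$ has a unique local maximum point.

The other closest results are these.

- Sums of two powers were treated by Soave [So] and, with a Sobolev-critical power, in [JJLV, JLe, WW].
- Jeanjean, Zhang and Zhong [JZZ] found two solutions for small mass. They assume that $f\in C^1$ is positive on $(0,\infty)$, that $f$ and $f'$ have Sobolev-subcritical power asymptotics at $0$ and $\infty$, and that $-\Delta u=f(u)$ has no positive radial decreasing solution.
- In the purely supercritical case, Jeanjean [J] assumes $0<\alpha F\le tf\le\alpha' F$ with $2_\#<\alpha\le\alpha'<2^*$. Jeanjean and Lu [JLu] allow (F∞), but need $(tf-2F)/t^{2_\#}$ to be increasing for $t>0$; see also [BM].
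- Cingolani, Gallo and Tanaka [CGT] obtain solutions from the local extrema of a function built from the least action level. For local maxima they assume a Palais–Smale type condition. Their Theorem 1.2 solves the supercritical problem for $N=2,3$ without global conditions, when $f$ is asymptotic to suitable powers at $0$ and $\infty$. They also give results for $N\ge4$.

### New results

For $\lambda>0$ let
$$V_\lambda(u)=\int F(u)-\frac\lambda2M(u),\qquad k(\lambda)=\sup_{u\ne0}\frac{V_\lambda(u)}{D(u)^{2^*/2}},\qquad a(\lambda)=\frac1N\big(2^*k(\lambda)\big)^{-\frac{N-2}2}\in(0,\infty].$$
By Pohožaev's identity, a nonzero solution with frequency $\lambda$ has action $J+\frac\lambda2M\ge a(\lambda)$. We call it an *action ground state* if equality holds. Define
$$m^*=2\sup\Big\{\frac{a(\Lambda)-a(\lambda)}{\Lambda-\lambda}:\ 0<\lambda<\Lambda,\ a(\Lambda)<\infty\Big\}.$$

**Theorem 1.** *Assume (F0)–(F2). Then $m^*$ is the supremum of the masses of the action ground states, and $m^*>m_0$. For every $m\in(0,m^*)$ there is $d>0$ such that*
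$$E_0=\inf\{J:\ M\le m,\ D<d\},\qquad \beta=\inf\{J:\ M\le m,\ D=d\}$$
*have the following properties.*

*(a) $E_0<\min\{0,\beta\}$, and $E_0$ is attained.*

*(b) If $\limsup M(u_n)\le m$, $\limsup D(u_n)\le d$ and $J(u_n)\to E_0$, then a subsequence converges in $H^1$, after translations, to a minimizer.*

*(c) Every minimizer is an action ground state of mass $m$. It has a strict sign, is radial about a point, and is radially monotone.*

*For $m<m_0$ one can choose $d$ so that $\beta>0$ and the minimizers are exactly those of [BDS].*

Thus the first theorem of [BDS] holds in a strictly larger range, and (OP1) has a positive answer. Statement (c) is impossible for $m>m^*$.

Positive solutions depend only on $f|_{[0,\infty)}$, so there is no loss in taking $f$ odd in the next two theorems. We need two more conditions.

- **(C)** $f(t)=o(t)$ as $t\to0$, and $F=\frac\kappa{2^*}|t|^{2^*}+G$ with $\kappa>0$. As $t\to+\infty$, $G(t)=o(t^{2^*})$ and
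$$\liminf G(t)/t^{2^*-1}\ge0\quad\text{if }N\le5,\qquad G(t)/t^2\to+\infty\quad\text{if }N\ge6.$$
- **(Z)** $-\Delta u=f(u)$ has no positive radial nonincreasing solution in $H^1$.

Under (F0) and (F2), condition (Z) is automatic for $N=3,4$, and it follows from (F4) in every dimension (Lemma 10).

**Theorem 2 (main theorem).** *Let $f$ be odd and satisfy (F0)–(F2), (F∞), and either (F3) or (C). If $N\ge5$, assume (Z). Then for every $m\in(0,m^*)$, problem $(P_m)$ has two positive radial nonincreasing solutions with $\lambda>0$ and different energies. One is a minimizer from Theorem 1.*

*Under (F3), the other has energy equal to the mountain-pass level $c\ge\beta>E_0$ of Section 5. Under (C), its energy is either $c$ or less than $E_0$.*

**Theorem 3.** *Let $f$ be odd and satisfy (F0), (F3), (F∞), (Z), and $F(t)/|t|^{2_\#}\to0$ as $t\to0$. Then for every $m>0$, problem $(P_m)$ has a positive radial nonincreasing solution with $\lambda>0$ and $J(u)>0$.*

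### Comparison

Theorem 2 removes (H) and (J1) from the second theorem of [BDS]. It removes (F4) for $N=3,4$ and weakens it for $N\ge5$. It allows critical growth, and it replaces "sufficiently small mass" by the whole interval $(0,m^*)$.

The hypotheses of [BDS] imply ours for $t>0$. Indeed, (H) gives $H_j\ge0$. If $H_2$ vanished on $(0,\infty)$, then $s^{-1}\frac d{ds}J(s\star u)$ would be nondecreasing for $u\ge0$, contrary to (J1). So $t^{p_2}\le CH_2(t)\le C(2^*-2)F(t)$ for large $t$, which gives (F∞).

Unlike [JZZ], we need no differentiability, positivity or power asymptotics. For $N\ge3$, Theorem 3 removes the monotonicity hypothesis from the existence of positive solutions in [JLu]. For $N=3$ it removes the power asymptotics from [CGT, Theorem 1.2].

For example, with $N=3$, Theorem 2 covers
$$F=|t|^3+t^4(2+\sin|t|)\qquad\text{and}\qquad F=|t|^3+|t|^{10/3}\log(1+|t|).$$

We do not treat $N\le2$ or the dynamics, and we do not claim that the solution in Theorem 3 has least energy. We do not know whether Theorem 2 needs (Z) when $N\ge5$.

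## 2. Standard facts

Conditions (F0) and (F1) hold throughout. We pass to subsequences freely.

**(S1)** [BK, BL] An $H^1$ solution of $-\Delta u+\lambda u=f(u)$ lies in $W^{2,p}_{\rm loc}$ for all $p<\infty$ and satisfies Pohožaev's identity
$$J(u)+\tfrac\lambda2M(u)=\tfrac1ND(u). \tag{2.1}$$
A nonzero nonnegative solution is positive, by the strong maximum principle.

**(S2)** Let $\Phi$ be continuous, $o(t^2)$ at $0$ and $o(|t|^{2^*})$ at infinity. Let $(u_n)$ be bounded in $H^1$.

- If the $u_n$ are radial and $u_n\rightharpoonup u$, then $\int\Phi(u_n)\to\int\Phi(u)$ [St, BL].
- If $u_n(\cdot+y_n)\rightharpoonup0$ for every sequence $(y_n)$, then $\int|\Phi(u_n)|\to0$ [L].

**(S3)** [BrL] If $u_n\rightharpoonup u$ in $H^1$, then $\int F(u_n)-\int F(u_n-u)\to\int F(u)$.

**(S4)** For each $\varepsilon>0$, $F$ is a sum of two continuous functions bounded in absolute value by $\varepsilon t^2$ and $C_\varepsilon|t|^{2^*}$. Hence $u\mapsto\int F(u)$ is continuous for the $L^{2^*}$ norm on sets of bounded mass. In particular, on such sets $D(u_n)\to0$ implies $\int F(u_n)\to0$.

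## 3. Proof of Theorem 1

The use of $a(\lambda)-\lambda m/2$ and of the tangency argument below follows [DST, CGT].

The function $k$ is finite by (S4). It is nonnegative, as one sees from functions with $|u|\le1$, fixed support and large $D(u)$. It is convex and nonincreasing. So $a$ is continuous and nondecreasing, with values in $(0,\infty]$. Moreover,
$$a(\lambda)=\sup_{\delta>0}\big(\delta/2-k(\lambda)\delta^{2^*/2}\big),$$
and when this is finite it is attained at $\delta=Na(\lambda)$.

By (F2), for $0\ne\phi\in C_c^\infty$,
$$s^{-2}\int F(s\star\phi)\to+\infty\qquad(s\to0). \tag{3.1}$$
Testing $k(\lambda)$ with $\sqrt\lambda\star\phi$ gives $\lambda^{2/(N-2)}k(\lambda)\to\infty$. Thus $a(\lambda)=o(\lambda)$ as $\lambda\to0$.

The quotient defining $k$ is invariant under $u\mapsto u(s\,\cdot)$. By (2.1) and the Euler–Lagrange equation, the action ground states are exactly its maximizers with $D(u)=Na(\lambda)$. If $u$ is one with frequency $\lambda_0$, testing $k(\lambda)$ with $u$ gives
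$$k(\lambda)\ge k(\lambda_0)\Big(1-\frac{2^*M(u)}{2D(u)}(\lambda-\lambda_0)\Big).$$
Therefore, near $\lambda_0$,
$$a(\lambda)\le a(\lambda_0)+\tfrac12M(u)(\lambda-\lambda_0)+O\big((\lambda-\lambda_0)^2\big). \tag{3.2}$$

**Lemma 4.** *Suppose $k(\lambda)>k(\Lambda)$ for some $\Lambda$. Then every maximizing sequence for $k(\lambda)$ with $D(u_n)\to d_0\in(0,\infty)$ has a subsequence that converges in $H^1$ after translations.*

*Proof.* Put $p=2^*/2$. Since $0<V_\lambda(u_n)\le-\frac\lambda4M(u_n)+CD(u_n)^p$ for large $n$, the sequence is bounded.

Suppose that all its translates tend weakly to $0$. Let $T(t)=\operatorname{sgn}(t)(|t|-1)_+$. By (F0), fact (S2) applies to $F-F\circ T$ and to $T^2$. Hence
$$V_\lambda(u_n)\le\int F(u_n)=V_\Lambda(T(u_n))+o(1)\le k(\Lambda)d_0^p+o(1),$$
a contradiction.

So after translations $u_n\rightharpoonup u\ne0$. With $w_n=u_n-u$, (S3) gives
$$k(\lambda)d_0^p=V_\lambda(u)+\lim V_\lambda(w_n)\le k(\lambda)\big(D(u)^p+(d_0-D(u))^p\big).$$
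As $p>1$, this forces $D(u)=d_0$ and $V_\lambda(w_n)\to0$. Then $D(w_n)\to0$, and (S4) gives $M(w_n)\to0$. ∎

**Proof of (a).** Let $m<m^*$ and $b(\lambda)=a(\lambda)-\lambda m/2$. Choose $\Lambda$ with $\inf_{(0,\Lambda]}b<b(\Lambda)<\infty$, and put $d=Na(\Lambda)$. Since $b(0+)=0$ and $b<0$ near $0$, the infimum is negative and attained at some $\lambda_0\in(0,\Lambda)$.

If $M(u)\le m$ and $0<D(u)\le d$, choose $\lambda\le\Lambda$ with $Na(\lambda)=D(u)$. Then
$$J(u)=\tfrac12D(u)-V_\lambda(u)-\tfrac\lambda2M(u)\ge a(\lambda)-\tfrac\lambda2M(u)\ge b(\lambda)\ge b(\lambda_0). \tag{3.3}$$
Thus $E_0\ge b(\lambda_0)$ and $\beta\ge b(\Lambda)$.

Since $b(\lambda_0)<b(\Lambda)$, we have $k(\lambda_0)>k(\Lambda)$. Lemma 4 gives an action ground state $u$ with frequency $\lambda_0$. On both sides of $\lambda_0$ we have $a(\lambda)\ge a(\lambda_0)+\frac m2(\lambda-\lambda_0)$. Comparison with (3.2) gives $M(u)=m$. Hence $J(u)=b(\lambda_0)$ and $D(u)<d$, which proves (a).

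**Proof of (b).** By (S4) and $E_0<0$, we may assume $D(u_n)\to Na(\lambda)$ with $0<\lambda\le\Lambda$. The inequalities in (3.3) hold in the limit, so all become equalities. Thus $(u_n)$ is maximizing for $k(\lambda)$, $M(u_n)\to m$, and $b(\lambda)=E_0<b(\Lambda)$. Lemma 4 applies. The limit is a minimizer and an action ground state of mass $m$.

**Proof of (c).** The preceding argument, applied to a constant sequence, proves the first assertion.

We now use [BJM, Propositions 3 and 5, Theorem 7]. Suppose that $\inf\{D:V_\lambda=1\}$ is positive and attained, and that solutions of its Euler–Lagrange equation are $C^1$ and satisfy Pohožaev's identity. Then every least action solution has constant sign and is radial about a point. It is radially monotone if it tends to zero at infinity.

These hypotheses hold by (S1) and the existence of a maximizer for $k(\lambda)$. Radial $H^1$ functions tend to zero. The sign is strict by (S1).

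**The remaining assertions.** Letting $\lambda\uparrow\lambda_0$ in (3.2) shows that every action ground state has mass at most $m^*$. With (c), this identifies $m^*$.

The definition of $C_0$ gives $k(2C_0)\le C_0S^{-2^*/2}$, that is, $a(2C_0)\ge C_0m_0$. Choose $\Lambda\le2C_0$ with $a(\Lambda)=C_0m_0$. For $m=m_0$ we have $b(\Lambda)\ge0$, while $b<0$ near $0$. So $m_0<m^*$.

For $m<m_0$ the same $\Lambda$ gives $\beta\ge b(\Lambda)>0$ and $d=NC_0m_0$. This $d$ is the maximum point of the lower bound $D/2-C_0m-C_0(D/S)^{2^*/2}$ for $J$. The minimization in [BDS] is over $\{M\le m,\ D<R_0^2\}$, where $R_0^2$ is the first zero of this bound. Since $J\ge0$ for $R_0^2\le D\le d$, the minimizers coincide. ∎

## 4. The descent lemma

Let $K\subset H^1$ be the cone of nonnegative radial nonincreasing functions. The set $K_m=K\cap\{M\le m\}$ is closed and convex. Its elements satisfy $u(r)\le Cr^{-N/2}$ with $C=C(N,m)$.

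A *path* is an $H^1$-continuous map from a compact interval to $K_m$. A *curve* is such a map that is only required to be $L^{2^*}$-continuous.

**Lemma 5.** *Given a curve $\gamma$ and $\varepsilon>0$, there is a path with the same endpoints, each point $v$ of which satisfies*
$$D(v)\le D(\gamma(t)),\qquad \Big|\int F(v)-\int F(\gamma(t))\Big|\le\varepsilon$$
*for some $t$.*

*Proof.* Parametrize $\gamma$ by $[0,1]$ and take the polygon with vertices $\gamma(j/n)$. For $v$ on an edge, let $\gamma(t)$ be the endpoint of that edge with the larger $D$. Convexity gives the first inequality. As $n\to\infty$, $\|v-\gamma(t)\|_{L^{2^*}}\to0$ uniformly in $v$. So (S4) and the compactness of $[0,1]$ give the second. ∎

The next lemma replaces all the structure conditions.

**Lemma 6.** *(a) Assume (F∞). There is $\sigma\in(0,1)$ with the following property. Let $u\in K_m$ satisfy $D(u)\ge1/\sigma$ and $J(u)\le\sigma D(u)$. Then $u$ is joined to some $v$ with $J(v)\le-\sigma D(u)$ by a curve on which*
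$$J\le J(u),\qquad \tfrac16D(u)\le D\le6D(u).$$

*(b) Assume (F2) instead. The same holds with $D(u)\ge1/\sigma$ replaced by $0<D(u)\le\sigma$.*

*Proof.* **Step 1: a deformation.** Let $v\in K$, let $\chi:(0,\infty)\to[-1,1]$ be measurable, and let $|\theta|\le\frac12$. Put
$$\bar\chi(r)=\frac N{r^N}\int_0^r\chi(s)s^{N-1}ds,\qquad \rho_\theta(r)=r\big(1+\theta\bar\chi(r)\big)^{1/N},\qquad v_\theta(\rho_\theta(r))=v(r).$$
We have $\rho_\theta^{N-1}\rho_\theta'=(1+\theta\chi)r^{N-1}$. So $\rho_\theta$ is increasing and bi-Lipschitz, and $v_\theta\in K$. Changing variables gives
$$\int\Phi(v_\theta)=\int(1+\theta\chi)\Phi(v),\qquad D(v_\theta)=\int\frac{(1+\theta\bar\chi)^{2-2/N}}{1+\theta\chi}|\nabla v|^2 \tag{4.1}$$
whenever $\Phi(v)\in L^1$.

Thus the mass and the potential energy are *affine* in $\theta$. The weight in the last integral lies in $[\frac16,6]$ and is a smooth function of $(\theta,\chi,\bar\chi)\in[-\frac12,\frac12]\times[-1,1]^2$. Since $v_\theta(r)\le v((2/3)^{1/N}r)$, dominated convergence shows that $\theta\mapsto v_\theta$ is $L^{2^*}$-continuous.

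For $v\in K_m$ and a radial set $A$, we will take
$$\chi=1_A-\alpha,\qquad \alpha=\frac1m\int_Av^2\in[0,1]. \tag{4.2}$$
Then $m-M(v_\theta)=(1-\theta\alpha)(m-M(v))\ge0$, so $v_\theta\in K_m$.

**Step 2: rescaling.** Suppose the lemma fails, and let $u_n$ be a counterexample for $\sigma=1/n$. The constant curve does not work, so $|J(u_n)|\le D(u_n)/n$.

Write $u_n=s_n\star v_n$ with $s_n^2=D(u_n)$, so that $D(v_n)=1$. With $F_n(t)=s_n^{-N-2}F(s_n^{N/2}t)$,
$$s_n^{-2}J(s_n\star v)=\tfrac12D(v)-\int F_n(v).$$
In particular $\int F_n(v_n)\to\frac12$.

In case (a), $s_n\to\infty$ and the negative part of $F$ satisfies $F^-\le Ct^2$. In case (b), $s_n\to0$ and $F^-\le C|t|^{2^*}$. In both cases
$$\int F_n^-(v_n)=s_n^{-2}\int F^-(u_n)\to0. \tag{4.3}$$

We may assume that $v_n\to v$ in $L^2_{\rm loc}$ and almost everywhere. By (F∞), respectively (F2), $F_n(v_n)\to+\infty$ almost everywhere on $\{v>0\}$. Since $\int F_n^+(v_n)$ is bounded, Fatou's lemma gives $v=0$. Hence there are $r_n\to\infty$ such that, along a subsequence,
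$$\int_{|x|<r_n}v_n^2\to0,\qquad \int_{|x|>r_n}|\nabla v_n|^2\to\delta\in[0,1].$$

We now choose sets $A_n$, deform $v_n$ according to (4.2), and put
$$j_n(\theta)=s_n^{-2}J(s_n\star v_{n,\theta}).$$
Note that $j_n(0)\to0$. It suffices to show that, for large $n$, $j_n$ decreases monotonically by a fixed positive amount as $\theta$ goes from $0$ to one of $\pm\frac12$. The curve $s_n\star v_{n,\theta}$ then contradicts the choice of $u_n$.

**Step 3: the case $\delta=0$.** Take $A_n=\{|x|<r_n\}$. Then $\alpha_n\to0$, and $\chi_n=\bar\chi_n=1-\alpha_n$ on $A_n$. By (4.1),
$$D(v_{n,\theta})\to(1+\theta)^{1-2/N}\quad\text{in }C^2[-\tfrac12,\tfrac12].$$
Since $N\ge3$ and the potential energy is affine in $\theta$, there is $\sigma_0>0$ with $j_n''\le-\sigma_0$ for large $n$. Move in a direction in which $\theta j_n'(0)\le0$. Then $j_n$ decreases monotonically by at least $\sigma_0/8$.

**Step 4: the case $\delta>0$.** Take $A_n=\{x:|x|\in I_n\}$, where
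$$I_n=\{r>r_n:\ r^{N-1}v_n'(r)^2>1\}.$$
Since $D(v_n)=1$, the one-dimensional measures $|I_n|$ are bounded. Using $v_n(r)\le Cr^{-N/2}$, we get
$$\alpha_n\le C|I_n|/r_n\to0,\qquad \|\bar\chi_n\|_\infty\le N|I_n|/r_n+\alpha_n\to0.$$
An integration by parts and the same decay bound give
$$\int_{(r_n,\infty)\setminus I_n}r^{N-1}v_n'^2\,dr\le\int_{r_n}^\infty r^{\frac{N-1}2}(-v_n')\,dr\le Cr_n^{-1/2}.$$
Thus $\int_{A_n}|\nabla v_n|^2\to\delta$, and by (4.1),
$$D(v_{n,\theta})\to1-\delta+\frac\delta{1+\theta}\quad\text{in }C^1[-\tfrac12,\tfrac12].$$
By (4.3),
$$\int\chi_nF_n(v_n)\ge-\int F_n^-(v_n)-\alpha_n\int F_n(v_n)\to0.$$
Therefore $j_n'(\theta)\le-\frac\delta{2(1+\theta)^2}+o(1)\le-\frac\delta5$ on $[0,\frac12]$ for large $n$. ∎

## 5. A bounded Palais–Smale sequence

For Theorem 2, take $d,E_0,\beta$ from Theorem 1 and a minimizer $\bar u\in K_m$.

For Theorem 3, take $\bar u=0$ and $E_0=0$. Here $F\le\varepsilon|t|^{2_\#}+C_\varepsilon|t|^{2^*}$. The Gagliardo–Nirenberg and Sobolev inequalities give, for small $d>0$,
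$$\beta:=\inf\{J:\ M\le m,\ D=d\}\ge d/4.$$

In both cases let $\Gamma$ be the set of paths $\gamma:[0,1]\to K_m$ with
$$\gamma(0)=\bar u,\qquad D(\gamma(1))>d,\qquad J(\gamma(1))\le E_0.$$
By (F∞) and Fatou's lemma, $J(s\star u)\to-\infty$ as $s\to\infty$ for $u\ne0$. So $\Gamma\ne\emptyset$, and
$$c:=\inf_{\gamma\in\Gamma}\max J\circ\gamma\ \ge\ \beta\ >\ E_0.$$
Put
$$Q(u)=\tfrac d{ds}J(s\star u)\big|_{s=1}=D(u)+\tfrac N2J'(u)u-NJ(u).$$

**Proposition 7.** *There are $u_n\in K_m$ and $\varepsilon_n\to0$ such that $J(u_n)\to c$, $Q(u_n)\to0$, $0<\inf D(u_n)\le\sup D(u_n)<\infty$, and*
$$J'(u_n)(v-u_n)\ge-\varepsilon_n\|v-u_n\|_{H^1}\qquad\text{for all }v\in K_m. \tag{5.1}$$

*Proof.* **Step 1: bounded paths.** Take $\sigma$ from Lemma 6(a). Fix $R>6d$ with $\sigma R\ge|c|+|E_0|+1$. Let $\gamma\in\Gamma$ satisfy $J\circ\gamma\le c+\varepsilon$, where $\varepsilon\le1$.

If $\gamma$ reaches $\{D=R\}$, stop it at the first such point and append the curve of Lemma 6(a). The new endpoint has $D\ge R/6>d$ and $J\le-\sigma R\le E_0$. By Lemma 5, $\Gamma$ contains a path on which $J\le c+2\varepsilon$ and $D\le6R$.

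**Step 2: if $c=0$, the paths can also be kept away from $D=0$.** This case arises only in Theorem 2, so (F2) holds and $\bar u\neq0$.

For $u,v\in K$, let $u\oplus v$ be the radial nonincreasing function whose distribution function is the sum of those of $u$ and $v$. This is a form of Shibata's rearrangement [Sh]. The mass and $\int F$ are additive under $\oplus$. Apply the Pólya–Szegő inequality to disjoint translates of $(u-\tau)_+$ and $(v-\tau)_+$, and let $\tau\to0$. This gives $D(u\oplus v)\le D(u)+D(v)$.

The operation $\oplus$ is $L^{2^*}$-continuous. Indeed, on $K$, convergence in $L^{2^*}$ is equivalent to convergence of the distribution functions in $L^1(t^{2^*-1}dt)$.

Now take $\sigma$ from Lemma 6(b). Fix $\theta_0\in(0,1)$ such that
$$h(\theta):=-\sigma\theta+3(\theta^{1-2/N}-\theta)\le-\sigma/2\qquad\text{on }[\theta_0,1].$$
Fix $\phi\in K\cap C_c^\infty$ with $M(\phi)=(1-\theta_0)m$. By (3.1), we can fix $0<r<\min\{\sigma,D(\bar u)\}$ such that $J(s\star\phi)\le-4s^2$ for $s^2\le r$.

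Let $p\in K_m$ satisfy $J(p)\le-\sigma r$ and $D(p)\le6r$. Put $p^\theta=p(\theta^{-1/N}\cdot)$, with the conventions $p^0=0$ and $0\star\phi=0$. For $0\le\theta\le1$,
$$M(p^\theta)\le\theta m,\qquad J(p^\theta)=\theta J(p)+\tfrac12(\theta^{1-2/N}-\theta)D(p)\le rh(\theta)\le3r.$$
Follow these three curves in turn:

1. $p^\theta$, with $\theta$ going from $1$ to $\theta_0$;
2. $p^{\theta_0}\oplus(s\star\phi)$, with $s$ going from $0$ to $\sqrt r$;
3. $p^\theta\oplus(\sqrt r\star\phi)$, with $\theta$ going from $\theta_0$ to $0$.

They join $p$ to the point $\sqrt r\star\phi$, which does not depend on $p$. Along them, $J\le-\sigma r/2$ and $D\le(6+D(\phi))r$.

Take a path from Step 1 with $J\le\varepsilon\le\sigma r/24$. If it meets $\{D=r\}$, apply Lemma 6(b) at its first and last such points. This leads to two points $p$ as above. Join them through $\sqrt r\star\phi$ and discard the middle part of the path.

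At each point of the resulting curve, either $D\ge r/6$ and $J\le\varepsilon$, or $J\le-\sigma r/2$. So $\int F\ge\sigma r/24$ throughout. By Lemma 5 and (S4), we obtain a path in $\Gamma$ on which $J\le2\varepsilon$ and $1/C\le D\le C$, with $C$ independent of $\varepsilon$.

**Step 3: Ekeland's principle.** We add a scaling variable, as in [J]. Let $X=\mathbb R\times K_m$ and $I(\tau,w)=J(e^\tau\star w)$. The functional $I$ is $C^1$ on $\mathbb R\times H^1$.

Take $\gamma_n$ from the preceding steps with $J\circ\gamma_n\le c+n^{-2}$. Consider the complete metric space of continuous maps $g:[0,1]\to X$ with the same endpoints as $(0,\gamma_n)$. Each $g=(\tau,w)$ gives a path $e^\tau\star w\in\Gamma$, so $\Psi(g):=\max I\circ g\ge c$.

Ekeland's principle gives $g$ within distance $1/n$ of $(0,\gamma_n)$ such that $\Psi(g)\le c+n^{-2}$ and
$$\Psi(\tilde g)\ge\Psi(g)-\tfrac1n\|\tilde g-g\|_\infty\qquad\text{for all }\tilde g.$$

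We claim that some maximum point $z$ of $I$ along $g$ satisfies $I'(z)(y-z)\ge-\frac2n\|y-z\|$ for all $y\in X$.

Suppose not. The set $T$ of maximum times is compact, and $T\subset(0,1)$ because $c>E_0$. We can cover $T$ by finitely many open intervals $O_i\subset(0,1)$ and find $y_i\in X$ such that
$$I'(g)(y_i-g)<-\tfrac2n\|y_i-g\|\qquad\text{on }O_i.$$
Choose $0\le\psi_i\in C_c(O_i)$ with $\sum\psi_i\le1$ and with equality on $T$. For small $\rho>0$, the map
$$g_\rho=g+\rho\sum_i\psi_i\frac{y_i-g}{\|y_i-g\|}$$
takes values in $X$, by convexity. It satisfies $\|g_\rho-g\|_\infty\le\rho$ and $\Psi(g_\rho)\le\Psi(g)-2\rho/n+o(\rho)$. This contradiction proves the claim.

Write $z=(\tau_n,w_n)$ and $u_n=e^{\tau_n}\star w_n$, where $|\tau_n|\le1/n$. Varying $\tau$ gives $Q(u_n)\to0$, and varying $w$ gives (5.1). Since $w_n$ is within $1/n$ of $\gamma_n$, the sequence is bounded. The lower bound on $D(u_n)$ for large $n$ follows from Step 2 if $c=0$, and from (S4) if $c\ne0$. ∎

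## 6. The weak limit solves the equation

Inequality (5.1) only allows monotone competitors. We show that this is enough. We may assume that $u_n\rightharpoonup u\in K_m$, that $M(u_n)$ converges, and that $-J'(u_n)u_n/m\to\lambda$. Put
$$L_n(\phi)=J'(u_n)\phi+\lambda\int u_n\phi,\qquad L(\phi)=J'(u)\phi+\lambda\int u\phi.$$

**Proposition 8.** *We have $\lambda\ge0$ and $L=0$. If $\lambda>0$, then $M(u_n)\to m$. Moreover,*
$$J(u_n)+\tfrac\lambda2M(u_n)-\tfrac1ND(u_n)\to0, \tag{6.1}$$
*and for every truncation $\psi(t)=\min\{(t-t_1)_+,t_2\}$ with $t_1\ge0$, $t_2>0$,*
$$L_n(\psi(u_n))\to0. \tag{6.2}$$

*Proof.* **Step 1: the multiplier.** Taking $v=0$ in (5.1) gives $\lambda\ge0$. If $\lim M(u_n)<m$, taking $v=(1+\delta)u_n$ with $\delta>0$ small gives $\lambda=0$. In either case $L_n(u_n)\to0$. Together with $Q(u_n)\to0$, this gives (6.1).

Let $(\phi_n)\subset K$ be bounded, let $\tau>0$, and put
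$$\ell_n=1+\frac\tau m\int u_n\phi_n+\frac{\tau^2}{2m}M(\phi_n).$$
Then $M(u_n+\tau\phi_n)\le m(2\ell_n-1)\le m\ell_n^2$. So $v=(u_n+\tau\phi_n)/\ell_n$ is allowed in (5.1), which gives
$$L_n(\phi_n)+\tfrac{\lambda\tau}2M(\phi_n)\ge-o(1).$$
Since $\tau$ is arbitrary, $\liminf L_n(\phi_n)\ge0$.

Both $\psi(u_n)$ and $u_n-\psi(u_n)$ belong to $K$, and $L_n(u_n)\to0$. This proves (6.2).

**Step 2: a variational inequality.** By (F0), $f(u_n)$ is bounded in $H^{-1}$ and converges to $f(u)$ in $L^1_{\rm loc}$. So $L_n(\phi)\to L(\phi)$ for each $\phi$, and $L\ge0$ on $K$.

Let $g(t)=f(t)-\lambda t$. Then
$$L_n(\psi(u_n))=D(\psi(u_n))-\int g(u_n)\psi(u_n).$$
If $t_1>0$, fact (S2) applies to $g\psi$. By (6.2) and weak lower semicontinuity, $L(\psi(u))\le0$. Letting $t_1\to0$ and $t_2\to\infty$ gives $L(u)\le0$. Hence $L(u)=0$.

**Step 3: the equation.** Put $W(r)=\int_0^rg(u(s))s^{N-1}ds$, a continuous function with $W(0)=0$. For $\zeta\in L^2$ with compact support in $(0,\infty)$, let $\phi_\zeta(x)=\int_{|x|}^\infty\zeta$. By Fubini's theorem,
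$$L(\phi_\zeta)=|\mathbb S^{N-1}|\int_0^\infty Y\zeta\,dr,\qquad Y=-r^{N-1}u'-W.$$
If $\zeta\ge0$, then $\phi_\zeta\in K$. Hence $Y\ge0$ almost everywhere.

If $\zeta=-u'1_{[r_1,r_2]}$, then both $\phi_\zeta$ and $u-\phi_\zeta$ belong to $K$, so $L(\phi_\zeta)=0$. Hence $Yu'=0$ almost everywhere. These two facts give
$$-r^{N-1}u'=\max\{W,0\}.$$

Suppose that $(r_1,r_2)$ is a component of $\{W<0\}$. On it, $u$ equals a constant $t_0$, and $W(r)=g(t_0)(r^N-r_1^N)/N$. So $g(t_0)<0$ and $r_2=\infty$. But then $u\in L^2$ forces $t_0=0$, whereas $g(0)=0$.

Thus $W\ge0$ and $Y=0$. The functions $\phi_\zeta$ are dense in the radial subspace of $H^1$, and $L$ is rotation invariant. So $L=0$. ∎

## 7. The level in the critical case

Under (C), put $\Sigma=\frac1NS^{N/2}\kappa^{-(N-2)/2}$. We place a bubble on top of $\bar u$, as in [T, WW].

**Lemma 9.** *In Theorem 2, under (C), we have $c<E_0+\Sigma$.*

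*Proof.* For $y\ge\eta>0$, convexity gives
$$F(y)-\tfrac\kappa{2^*}(y-\eta)^{2^*}\ge G(y)+\kappa\eta(y-\eta)^{2^*-1}.$$
By (C), the right side divided by $y^2$ tends to $+\infty$; for $N\le5$ this uses $2^*-1>2$. So for all $\eta,A>0$ there is $C$ with
$$F(y)-Ay^2\ge\tfrac\kappa{2^*}(y-\eta)^{2^*}-C\qquad(y\ge\eta). \tag{7.1}$$

Let $U_\varepsilon=C_{N,\kappa}\big(\varepsilon/(\varepsilon^2+|x|^2)\big)^{(N-2)/2}$ be the Sobolev optimizers, normalized so that $D(U_\varepsilon)=\kappa\int U_\varepsilon^{2^*}=N\Sigma$. Fix $T>1$ with $T^2/2<T^{2^*}/2^*$ and $T^2N\Sigma>d$. Put
$$\eta=\bar u(0)/4,\qquad w=(U_\varepsilon-\eta/T)_+,\qquad B=\{w>0\}.$$
The ball $B$ has radius comparable to $\sqrt\varepsilon$. As $\varepsilon\to0$, direct computation gives $D(w)\le N\Sigma$, $D(w)\to N\Sigma$, and
$$|B|+\int_BU_\varepsilon+\int_{\mathbb R^N\setminus B}U_\varepsilon^{2^*}=O(\varepsilon^{N/2}),\qquad \int_BU_\varepsilon^{2^*-1}\ge c_1\varepsilon^{\frac{N-2}2}, \tag{7.2}$$
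with $c_1>0$.

For $0\le t\le T$ define
$$y_t=\bar u+tw,\qquad \omega_t=M(y_t)/m,\qquad \gamma(t)=y_t(\omega_t^{1/N}\cdot)\in K_m.$$
The $y_t$ are bounded in $H^1$, and $0\le\omega_t-1\le\frac1m\int_By_t^2\to0$. Hence, with $A$ independent of $\varepsilon$ and $t$,
$$J(\gamma(t))\le J(y_t)+(\omega_t-1)\Big|\int F(y_t)\Big|\le J(y_t)+A\int_By_t^2.$$

Since $\bar u$ and $\Delta\bar u$ are bounded, (7.2) shows that $\int\nabla\bar u\cdot\nabla w$ and $\int_BF(\bar u)$ are $O(\varepsilon^{N/2})$. Therefore
$$J(\gamma(t))\le E_0+\tfrac{t^2}2N\Sigma-\int_B\big(F(y_t)-Ay_t^2\big)+O(\varepsilon^{N/2}).$$

For small $\varepsilon$ we have $\bar u\ge3\eta$ on $B$, so $y_t-\eta\ge tU_\varepsilon+\eta$ there. By (7.1), on $B$,
$$F(y_t)-Ay_t^2\ge\tfrac\kappa{2^*}(tU_\varepsilon)^{2^*}+\kappa\eta(tU_\varepsilon)^{2^*-1}-C.$$
Using (7.2), we obtain, uniformly on $[0,T]$,
$$J(\gamma(t))\le E_0+N\Sigma\Big(\frac{t^2}2-\frac{t^{2^*}}{2^*}\Big)-\kappa\eta c_1t^{2^*-1}\varepsilon^{\frac{N-2}2}+O(\varepsilon^{N/2}).$$

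The bracket attains its maximum $1/N$ only at $t=1$. Treating $t\le\frac12$ and $t\ge\frac12$ separately, we get $\max J\circ\gamma<E_0+\Sigma$ for small $\varepsilon$. The choice of $T$ gives $J(\gamma(T))<E_0$ and $D(\gamma(T))>d$. So $\gamma\in\Gamma$ after reparametrization. ∎

## 8. Proof of Theorems 2 and 3

In Theorem 2 with $N\le4$, condition (Z) holds by Lemma 10 below. So (Z) holds in all cases.

Write $F=\frac\kappa{2^*}|t|^{2^*}+G$, with $\kappa=0$ under (F3). Fact (S2) applies to $G$. Take $u_n,u,\lambda$ from Section 6, and put $w_n=u_n-u$ and $\ell=\lim D(w_n)$. By (S2) and (S3),
$$c=J(u)+\frac\ell2-\frac\kappa{2^*}\lim\int|w_n|^{2^*}.$$
Subtracting (2.1) for $u$ from (6.1) gives
$$D(w_n)+\frac{2^*\lambda}2M(w_n)=\kappa\int|w_n|^{2^*}+o(1). \tag{8.1}$$

We claim that $\lambda M(w_n)\to0$. If $\kappa=0$, then (8.1) gives this, and also $\ell=0$.

If $\kappa>0$, take $\psi(t)=\min\{t_+,1\}$ and $\Phi(t)=f(t)\psi(t)+\lambda t(t-1)_+$. By (6.2),
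$$D(\psi(u_n))+\lambda M(u_n)-\int\Phi(u_n)=L_n(\psi(u_n))\to0=L(\psi(u)).$$
Since $f(t)=o(t)$, fact (S2) applies to $\Phi$. Weak lower semicontinuity of the first two terms gives $\lambda M(u_n)\to\lambda M(u)$. This proves the claim.

Consequently $c=J(u)+\ell/N$, and $M(u)=m$ whenever $\lambda>0$.

*Case $\ell=0$.* Then $J(u)=c$ and $D(u)=\lim D(u_n)>0$. So $u$ is a positive solution, and (Z) gives $\lambda>0$. Thus $u$ solves $(P_m)$ at the level $c\ge\beta>E_0$.

*Case $\ell>0$.* This occurs only under (C). By (8.1), $\ell\le\kappa(\ell/S)^{2^*/2}$, so $\ell\ge N\Sigma$. Lemma 9 gives
$$J(u)\le c-\Sigma<E_0<0.$$
So $u\ne0$, and (2.1) gives $\lambda>0$. Thus $u$ is a positive solution of $(P_m)$ whose energy differs from that of $\bar u$. ∎

## 9. Condition (Z)

**Lemma 10.** *Under (F0), condition (Z) holds in each of the following cases.*

1. *$N\in\{3,4\}$ and $F\ge0$ near $0$.*
2. *$F\ge0$ near $0$ and $\limsup_{t\downarrow0}F(t)/t^{2+2/(N-2)}=\infty$.*
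3. *(F4) holds, and $F$ is not a multiple of $t^{2^*}$ on any interval $(0,\delta)$.*

*Proof.* Let $u\in K$ be a positive solution of $-\Delta u=f(u)$.

In case 3, (2.1) and $J'(u)u=0$ give $\int(2^*F(u)-f(u)u)=0$. So $tf(t)=2^*F(t)$ on $(0,u(0))$, a contradiction.

In cases 1 and 2, let $\mathcal E(r)=\frac12u'^2+F(u)$, so that $\mathcal E'=-\frac{N-1}ru'^2$. We work with large $r$, where $F(u)\ge0$. There $\mathcal E>0$, since otherwise $u$ would be eventually constant. As $\mathcal E$ is nonincreasing and $\int^\infty\mathcal Er^{N-1}dr<\infty$, we have $r^N\mathcal E\to0$.

Put $y=\sqrt{2\mathcal E}\ge-u'\ge0$. Then
$$(ry)'=y-(N-1)\frac{u'^2}y\ge(N-2)u'.$$
So $ry-(N-2)u$ is nondecreasing and tends to $0$. Hence
$$-ru'\le ry\le(N-2)u.$$
It follows that $r^{N-2}u$ is nondecreasing, so $u\ge c_2r^{2-N}$ with $c_2>0$. For $N\le4$ this contradicts $u\in L^2$. In any dimension it gives
$$F(u)\le\tfrac12y^2\le Cu^2r^{-2}\le Cu^{2+2/(N-2)}$$
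for large $r$, which contradicts the hypothesis of case 2. ∎
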